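\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Algebraically hyperbolic manifolds\\[1mm]
satisfy a Hurwitz bound}
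\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $M$ be a polarized projective $n$-fold on which every curve of genus $g$
has degree at most $A(g-1)$. Bogomolov, Kamenova and Verbitsky proved that
$\Aut(M)$ is finite. We show that its order is at most $c(n,A)$ times the
Iitaka volume of $K_M$. Linear growth is optimal. We also show that either
$K_M$ is ample, or $M$ is covered by \'etale quotients of simply connected
manifolds with trivial canonical bundle and Picard number one, which belong
to finitely many families for given $n$ and $A$.
\end{quote}

\section{Introduction}

Let $M$ be a complex projective manifold with an ample line bundle $H$.
Following Demailly \cite{D1}, one calls $M$ algebraically hyperbolic if for
some $A>0$ every curve $C\subset M$ of geometric genus $g(C)$ satisfies
\begin{equation}\label{hyp}
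H\cdot C\leq A\,(g(C)-1).
\end{equation}
We then say that $(M,H)$ is {\it $A$-hyperbolic}. Kobayashi's finiteness
theorem for automorphisms of hyperbolic manifolds extends to this class.

\begin{theorem}[Bogomolov, Kamenova, Verbitsky \cite{BKV}]\label{bkv}
If $M$ is algebraically hyperbolic, then $\Aut(M)$ is finite.
\end{theorem}

Javanpeykar and Kamenova \cite{JK} extended this to surjective maps onto $M$.
Javanpeykar and Xie \cite{JX} treated dominant rational self-maps, under a
weaker hypothesis. These are qualitative finiteness statements.

The conjectures of Demailly and Lang predict that $K_M$ is ample. For
Kobayashi hyperbolic manifolds this was recently proved in \cite{O2}; see
also \cite{QT}. For algebraically hyperbolic manifolds it is open in general,
because Calabi--Yau manifolds have not been excluded (compare \cite{HMZ}).
Ampleness would give the Hurwitz-type bound $|\Aut(M)|\leq c(n)K_M^n$ of
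Hacon, McKernan and Xu \cite{HMX}. We prove a bound of this shape without
knowing that $K_M$ is ample. Let $\kappa$ be the Kodaira dimension of $M$,
and let
\[
\Ivol(M)=\lim_m \frac{\kappa!\,h^0(M,mK_M)}{m^\kappa}
\]
be the Iitaka volume, where $m$ runs over sufficiently divisible integers.

\begin{theorem}\label{main}
There is a constant $c(n,A)$ such that every $A$-hyperbolic manifold $(M,H)$
of dimension $n$ satisfies
\[
|\Aut(M)|\leq c(n,A)\,\Ivol(M).
\]
\end{theorem}

Linear growth in $\Ivol(M)$ cannot be improved (Remark \ref{sharp}). The
proof rests on the next theorem. We call a projective manifold $X$ of
positive dimension {\it $K$-trivial} if $K_X\equiv0$.

\begin{theorem}\label{cy}
Let $(X,H)$ be a $K$-trivial $A$-hyperbolic manifold of dimension $n$.
\begin{enumerate}
\item[(i)] The numbers $H^n$, $|\pi_1(X)|$ and $|\Aut(X)|$ are bounded in
terms of $n$ and $A$.
\item[(ii)] The cone of curves of $X$ is rational polyhedral, with at most
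$n/3$ extremal rays. In particular, the Picard number of $X$ is at most $n/3$.
\item[(iii)] $X$ is covered by \'etale quotients of simply connected
$K$-trivial manifolds of Picard number one.
\end{enumerate}
\end{theorem}

For example, no $K$-trivial fourfold or fivefold of Picard number at least
two is algebraically hyperbolic. Earlier results of this kind are due to
Wilson \cite{W} for threefolds and to Kamenova and Verbitsky \cite{KV} for
hyperk\"ahler manifolds.

\begin{corollary}\label{cor}
Let $(M,H)$ be $A$-hyperbolic of dimension $n$. Either $K_M$ is ample, or $M$
is covered by \'etale quotients of simply connected $K$-trivial manifolds of
Picard number one. For given $n$ and $A$, these belong to finitely many
deformation families.
\end{corollary}

The ampleness conjecture is thus reduced, in all dimensions, to Calabi--Yau
and hyperk\"ahler manifolds of Picard number one. We do not settle that case,
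and our constant $c(n,A)$ is not explicit. Theorem \ref{main} and Corollary
\ref{cor} use the abundance theorem of the recent preprint \cite{O1}.
Theorem \ref{cy} does not.

The proof goes as follows. Let $L$ be an ample line bundle with large
Seshadri constant on a $K$-trivial manifold $X$. We impose so many multiple
base points on $|K_X+L|$ that almost all of the volume is used up. The curves
cut out by the remaining system have much smaller genus than ordinary
complete intersections, but comparable degree. Hence \eqref{hyp} bounds
Seshadri constants. Near the boundary of the nef cone, this bound produces
covering families of curves of bounded degree which span the cone of curves.
From them we build subvarieties of bounded degree and increasing dimension,
until we reach $X$. Finally, we apply the resulting boundedness to the Iitaka
fibration of $M/\Aut(M)$.

\section{Algebraic hyperbolicity, volumes and fibrations}

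We work over $\C$. Curves and subvarieties are irreducible. A collection of
subvarieties {\it covers} $X$ if their union is not contained in a countable
union of proper subvarieties. If that union is constructible, it then contains
a dense open set. Pullbacks of divisors to blow-ups are denoted by the same
letter.

\subsection{Hyperbolic $K$-trivial manifolds}

\begin{remark}\label{finite}
By the Riemann--Hurwitz formula, \eqref{hyp} implies
$\deg f^*H\leq A(g(C)-1)$ for every non-constant map $f:C\to M$ from a smooth
projective curve. So $A$-hyperbolicity passes, with the same $A$, to any
projective manifold which is finite over a subvariety of $M$. Also, $M$
contains no rational curves.
\end{remark}

\begin{lemma}\label{basic}
Let $(X,H)$ be $K$-trivial and $A$-hyperbolic, of dimension $n$.
\begin{enumerate}
\item[(i)] The group $\pi_1(X)$ is finite, and $n\geq3$.
\item[(ii)] Every effective divisor on $X$ is nef. Every nef real class $N$
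which is not ample satisfies $N^n=0$.
\item[(iii)] For some $m$ depending only on $n$, the system $|mH|$ embeds $X$
as an intersection of quadrics.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A finite \'etale cover of $X$ is the product of an abelian variety and a
simply connected manifold \cite{Be}. The abelian factor is a point: otherwise
multiplication by integers gives maps of unbounded degree from a fixed curve.
Projective K3 surfaces contain rational curves \cite{MM}, so $n\geq3$.

(ii) If $D$ is effective, then $(X,\delta D)$ is klt for small $\delta>0$.
As $X$ has no rational curves, $K_X+\delta D$ is nef by the cone theorem
\cite[Theorem 3.7]{KM}. Thus the pseudoeffective and nef cones coincide, and
big classes are ample.

(iii) If $G$ is nef, then $2K_X+m'H+G$ is very ample for some $m'=m'(n)$
\cite{D2}. If moreover $B$ is very ample, then $K_X+(n+2)B+G$ embeds $X$ as
an intersection of quadrics \cite[Theorem 1]{EL1}. Take $G=-2K_X$ in the
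first statement and $G=-K_X$ in the second.
\end{proof}

Replacing $(H,A)$ by $(mH,mA)$, we may assume whenever convenient that $H$
itself has the property in (iii).

\subsection{Volumes and Seshadri constants}

We use the following standard facts on a projective $n$-fold; see \cite{L}.
\begin{enumerate}
\item[(V1)] If $|D|$ defines a generically finite map, then
$h^0(D)\leq\vol(D)+n$.
\item[(V2)] If $P,H$ are nef, $\sigma>0$ and $P^n>n\sigma\,H\cdot P^{n-1}$,
then $P-\sigma H$ is big (Siu's inequality).
\item[(V3)] If $\xi$ is big and $L$ is ample, then
$\vol(\xi)(L^n)^{n-1}\leq(\xi\cdot L^{n-1})^n$.
\end{enumerate}
Here (V1) is the lower bound for the degree of a non-degenerate variety, and
(V3) follows from Fujita approximation and the Khovanskii--Teissier
inequality.

For $L$ ample, let $\epsilon(L)$ be its Seshadri constant at a very general
point. Then $L^n\geq\epsilon(L)^n$. For rational $0<s<\epsilon(L)$ and large
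divisible $k$, the bundle $kL$ separates $ks$-jets at such a point.

\begin{theorem}[Ein, K\"uchle, Lazarsfeld {\cite[Theorem 3.1]{EKL}}]\label{ekl}
If $\epsilon(L)<\alpha$, then $X$ is covered by subvarieties $Z$ of dimension
$d\geq1$ with $L^d\cdot Z<(d\alpha)^d$. The case $Z=X$ is allowed.
\end{theorem}

Let $t>n\geq2$ be an integer with $\epsilon(L)>t^2$, and put $\eta=1/t$.
We choose distinct points $x_1,x_2,\dots$ of $X$ inductively. Let $X_j$ be
the blow-up of $x_1,\dots,x_j$, and $E^{(j)}$ the sum of its exceptional
divisors. Fix an effective $\Q$-divisor in each big rational numerical class
on $X_j$. Choose $x_{j+1}$ outside these countably many divisors, with
$\epsilon(L;x_{j+1})>t^2$.

\begin{lemma}\label{pack}
With this choice of points, the following hold.
\begin{enumerate}
\item[(i)] Let $\beta$ be a rational class on $X$, let $0<s\leq t$ be an
integer, and suppose that $\beta-sE^{(r-1)}$ is big. Then
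\[
\vol(\beta+\eta L-sE^{(r)})=\vol(\beta+\eta L)-rs^n .
\]
\item[(ii)] If $rt^n<(1-n\eta)L^n$, then $(1-\eta)L-tE^{(r)}$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j<r$ the class $\beta-sE^{(j)}$ is big. It is therefore represented
by an effective $\Q$-divisor $D$ missing $x_{j+1}$. For large divisible $k$,
the bundle $k\eta L$ separates $ks$-jets at $x_{j+1}$, and hence so does
$k(D+\eta L)$. Imposing multiplicity $ks$ at this point lowers $h^0$ by
exactly $\binom{ks+n-1}{n}$. Thus each point lowers the volume by $s^n$.

(ii) Let $r\geq1$ be the first index for which the class is not big. By (i),
\[
\vol(L-tE^{(r)})=L^n-rt^n .
\]
Take a smooth very ample divisor $S\in|qL|$ missing $x_1,\dots,x_r$.
Subtracting $S$ successively $k\eta/q$ times, we get
\[
h^0\big(k(L-tE^{(r)})\big)\leq
h^0\big(k((1-\eta)L-tE^{(r)})\big)+\frac{k\eta}{q}\,h^0(S,kL|_S).
\]
The first term on the right is $o(k^n)$. Hence $L^n-rt^n\leq n\eta L^n$.
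\end{proof}

\subsection{Fibrations with $K$-trivial fibers}

\begin{theorem}[Nef reduction {\cite[2.1 and 2.8]{BCE}}]\label{nefred}
Let $N$ be a nef line bundle on a projective manifold $X$. There is an almost
holomorphic fibration $X\dashrightarrow B$ such that $N$ is numerically
trivial on its general fibers, and every curve $C$ through a very general
point with $N\cdot C=0$ is contracted. The numerical dimension of $N$ is at
most $\dim B$.
\end{theorem}

The general fibers are compact submanifolds with trivial normal bundle. If
$X$ is $K$-trivial, they are $K$-trivial or points.

\begin{theorem}[Abundance \cite{O1}]\label{abund}
If the canonical bundle of a projective manifold is nef, it is semiample.
\end{theorem}

The next statement is a special case of the descending chain condition for
Iitaka volumes.

\begin{theorem}[Birkar {\cite[Theorem 1.7]{Bi}}]\label{birkar}
Given $n$ and a rational $u>0$, there is $\delta>0$ with the following
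property. Let $(Y,\Delta)$ be a projective klt pair of dimension $n$, with
coefficients of the form $1-1/k$, $k\in\mathbb N$. Let $\psi:Y\to B$ be a
contraction with $K_Y+\Delta\sim_\Q\psi^*D$ and $D$ ample. Suppose that $Y$
carries an effective integral $\Q$-Cartier divisor which is ample over a
dense open subset of $B$ and has volume $u$ on the general fiber. Then
$D^{\dim B}\geq\delta$.
\end{theorem}

\section{Main Results}

We begin by constructing curves of small genus. No hyperbolicity is assumed
here. The use of multiple base points to lower the genus appears, for K3 and
abelian surfaces, in the work of Ein and Lazarsfeld \cite{EL2}.

\begin{proposition}\label{curves}
Let $n\geq2$ and $a=n^2+n+2$. There are $c_1,c_2>0$, depending only on $n$,
with the following property. Let $H,L$ be ample line bundles on a $K$-trivial
$n$-fold $X$, and let $t\geq2a$ be an integer with $\epsilon(L)>t^2$. Then
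$X$ contains a curve $\Gamma$ with
\[
g(\Gamma)\leq c_1\frac{L^n}{t},\qquad
H\cdot\Gamma\geq c_2\,H\cdot L^{n-1}.
\]
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{pack}. Put $V=L^n$, $m=t-n+1$, and
\[
r=\left\lfloor\frac{(1-(n+1)\eta)V}{t^n}\right\rfloor,\qquad
r'=\left\lfloor\frac{(1-n\eta)V}{t^n}\right\rfloor .
\]
Since $V>t^{2n}$, we have $\eta V\geq2t^n$. It follows that
\begin{equation}\label{count}
r'-r\geq\frac{\eta V}{2t^n},\qquad
r(t-n)^n\geq(1-(n+2)\eta)(1-n^2\eta)V\geq(1-a\eta)V .
\end{equation}

{\it Step 1: the linear system.} We claim that, for $j\leq r'$, the sections
of $K_X+L$ which vanish to order at least $m$ at $x_1,\dots,x_{j-1}$ separate
$(m-1)$-jets at $x_j$.

By Lemma \ref{pack}(ii), there is an effective $\Q$-divisor
$D_1\equiv(1-\eta)L$ which has multiplicity at least $t$ at
$x_1,\dots,x_{j-1}$ and misses $x_j$. Let $E$ be the exceptional divisor of
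the blow-up of $X$ at $x_j$ alone. For rational $\eta'$ slightly less than
$\eta$, the class $\eta'L-tE$ is ample. A general member of a large multiple
gives an effective $\Q$-divisor $D_2\equiv\eta'L$ with multiplier ideal
$\mathfrak m_{x_j}^m$. The ideal $\mathcal J=\mathcal J(D_1+D_2)$ then equals
$\mathfrak m_{x_j}^m$ near $x_j$, and is contained in $\mathfrak m_{x_i}^m$
for $i<j$. As $L-D_1-D_2$ is ample, Nadel vanishing shows that
\[
H^0(K_X+L)\longrightarrow H^0\big((K_X+L)\otimes\mathcal O_X/\mathcal J\big)
\]
is surjective. Prescribing any jet at $x_j$, and zero on the rest of the
scheme defined by $\mathcal J$, proves the claim.

Let $W\subset H^0(K_X+L)$ be the space of sections vanishing to order at
least $m$ at $x_1,\dots,x_r$. Apply the claim for $r<j\leq r'$. It shows that
$W$ defines a generically finite map and, since $m\geq t/2$, that
\[
\dim W\geq(r'-r)\frac{m^n}{n!}\geq\frac{\eta V}{2^{n+1}n!}.
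\]
Let $Y\to X_r$ be a smooth model resolving the base ideal of $W$, and $P$ the
moving part. Then $P$ is free and big, and $L-mE^{(r)}-P$ is numerically
equivalent to an effective divisor. By (V1), and because $\dim W\geq n+1$,
\begin{equation}\label{Pn}
P^n\geq\dim W-n\geq\frac{\dim W}{n+1}\geq\frac{\eta V}{2^{n+1}(n+1)!}.
\end{equation}
The intersection of $n-1$ general members of $|P|$ is a smooth irreducible
curve $C$. It maps birationally onto a curve $\Gamma\subset X$.

{\it Step 2: the genus.} We may assume $g(C)>0$. Applying Kawamata--Viehweg
vanishing on the successive intersections, we see that $H^0(K_Y+nP)$ surjects
onto $H^0(K_C+P|_C)$, which has dimension at least $g(C)$. Therefore
$|K_Y+(n+1)P|$ defines a generically finite map, and (V1) gives
\[
g(C)\leq\vol(K_Y+(n+1)P)+n .
\]
We have $K_{X_r}\equiv(n-1)E^{(r)}$ and $(n+1)m-(n-1)\geq(n+1)(t-n)$. Push
forward to $X_r$, and use Lemma \ref{pack} with $\beta=(1-\eta)L$ and
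$s=t-n$. Together with \eqref{count}, this gives
\begin{align*}
\vol(K_Y+(n+1)P)&\leq(n+1)^n\vol\big(L-(t-n)E^{(r)}\big)\\
&=(n+1)^n\big(V-r(t-n)^n\big)\leq(n+1)^na\eta V .
\end{align*}
As $\eta V\geq1$, we may take $c_1=(n+1)^na+n$.

{\it Step 3: the degree.} Put $h=H\cdot L^{n-1}/V$. Let $\sigma$ be rational,
with $0<\sigma<P^n/(n\,H\cdot\Gamma)$. By (V2), $P-\sigma H$ is big, and
hence so is $L-\sigma H-(t-n)E^{(r)}$. Apply Lemma \ref{pack}(i) with
$\beta=L-\sigma H$, and then (V3):
\[
(1-a\eta)V\leq r(t-n)^n\leq\vol\big((1+\eta)L-\sigma H\big)
\leq(1+\eta-\sigma h)^nV .
\]
Here $1+\eta-\sigma h>0$, since $(1+\eta)L-\sigma H$ is big. Taking $n$-th
roots, we obtain $\sigma h\leq(a+1)\eta$. Now let $\sigma$ tend to its upper
limit. By \eqref{Pn},
\[
H\cdot\Gamma\geq\frac{hP^n}{n(a+1)\eta}
\geq\frac{H\cdot L^{n-1}}{n(a+1)2^{n+1}(n+1)!}.\qedhere
\]
\end{proof}

\begin{proposition}\label{cover}
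There is an integer $T_0=T_0(n,A)$ with the following property. Let $(X,H)$
be a $K$-trivial $A$-hyperbolic $n$-fold. Let $N$ be a nef real class which
is not ample, possibly zero. Then $X$ is covered by curves $C$ with
$N\cdot C=0$ and $H\cdot C\leq T_0$.
\end{proposition}

\begin{proof}
We may assume that $H$ is very ample. By Dirichlet's approximation theorem,
there are integers $\lambda_k\to\infty$ and line bundles $N_k$ such that
$N_k-\lambda_kN\to0$ numerically. Put $L_k=2H+N_k$. For large $k$, both
\[
L_k-(H+\lambda_kN)\quad\text{and}\quad(3H+\lambda_kN)-L_k
\]
are ample. Let $\nu$ be the numerical dimension of $N$. By Lemma
\ref{basic}(ii), $\nu<n$. Hence
\[
\frac{L_k^n}{H\cdot L_k^{n-1}}\leq
\frac{(3H+\lambda_kN)^n}{H\cdot(H+\lambda_kN)^{n-1}}
\longrightarrow\frac{3^{n-\nu}n}{n-\nu}<3^nn .
\]
If $k$ is large and $\epsilon(L_k)>t^2$ for an integer $t\geq2a$, then
Proposition \ref{curves} and \eqref{hyp} give $t\leq3^nnAc_1/c_2$. So
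$\epsilon(L_k)$ is bounded in terms of $n$ and $A$ for all large $k$.

By Theorem \ref{ekl}, there is $T_0(n,A)$ such that, for each large $k$, the
manifold $X$ is covered by subvarieties $Z$ of dimension $d\geq1$ with
\[
H^d\cdot Z+\lambda_k\,N\cdot H^{d-1}\cdot Z\leq L_k^d\cdot Z\leq T_0 .
\]
Subvarieties of degree at most $T_0$ have finitely many homology classes.
For $k$ large enough, the inequality therefore forces
$N\cdot H^{d-1}\cdot Z=0$. The components of the curve sections of these $Z$
by linear subspaces are the required curves.
\end{proof}

In the next proof we propagate vanishing orders along a covering family, as
Nadel \cite{N} and Campana \cite{Ca} did for Fano manifolds.

\begin{proposition}\label{degree}
There is a constant $v(n,A)$ such that $H^n\leq v(n,A)$ for every $K$-trivial
$A$-hyperbolic $n$-fold $(X,H)$.
\end{proposition}

\begin{proof}
We may assume that $|H|$ embeds $X$ as an intersection of quadrics. By
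Proposition \ref{cover} with $N=0$, curves of degree at most $T_0$ cover $X$.
It is enough to prove the following claim and apply it at most $n-1$ times.

\smallskip
{\it Let $T\geq T_0$ be an integer. If $X$ is covered by subvarieties of
dimension $d$ and degree at most $T$, with $1\leq d<n$, then it is covered by
subvarieties of dimension greater than $d$ and degree at most
$T'=2^{\binom{n+2T}{n}}$.}
\smallskip

Suppose the conclusion fails. Then the subvarieties of dimension greater than
$d$ and degree at most $T'$ lie in a proper closed subset. Choose a closed
subvariety $S$ of the Chow variety, parametrizing a covering family $(Z_s)$
of dimension $d$ and degree at most $T$, with irreducible general member. Let
$U\subset S\times X$ be the incidence variety. After cutting $S$ by
hyperplanes, we may assume that $e:U\to X$ is surjective and generically
finite. Fix a general $s$, and put $Z=Z_s$.

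{\it Step 1: subvarieties of small degree meeting $Z$.} Let $\widetilde U$ be
a resolution of $U$. Its fiber $\widetilde Z$ over $s$ is a resolution of
$Z$, with trivial normal bundle. Take a general point $\tilde x\in\widetilde
Z$, with image $x\in Z$. The map $\widetilde U\to X$ is \'etale at
$\tilde x$.

The multiplicity of an effective projective cycle at a point is at most its
degree. So a non-zero section of $H|_{\widetilde Z}$ vanishes at $\tilde x$
to order at most $T$. Let $0\neq f\in H^0(X,H)$ vanish to order exactly $k$
along $Z$. Its leading term along $\widetilde Z$ is a non-zero section of a
direct sum of copies of $H|_{\widetilde Z}$. Therefore $\ord_xf\leq k+T$.

It follows that if $\ord_xf>2T$, then $f$ vanishes to order greater than $T$
at every point of $Z$. Comparing multiplicity and degree again, we see that
$f$ vanishes on every subvariety of degree at most $T$ which meets $Z$. Let
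$\Lambda$ be the intersection of the hyperplanes with $\ord_xf>2T$. Then
$\dim\Lambda<\binom{n+2T}{n}$, and
\begin{equation}\label{Lambda}
\text{every subvariety of $X$ of degree at most $T$ meeting $Z$ lies in }
X\cap\Lambda .
\end{equation}
The set $X\cap\Lambda$ is cut out by quadrics in $\Lambda$, so its components
have degree at most $T'$ by B\'ezout's inequality. By our assumption, $Z$
must be one of these components. A general point of $Z$ lies on no other
component. Hence
\begin{equation}\label{inside}
\begin{gathered}
\text{every subvariety of $X$ of degree at most $T$ through}\\
\text{a general point of $Z$ is contained in $Z$.}
\end{gathered}
\end{equation}

{\it Step 2: a divisor disjoint from $Z$.} By \eqref{inside}, a general point
of $X$ lies on only one member of the family. So $e$ is birational, and its
fibers are connected.

Suppose that $e^{-1}(z)$ has positive dimension for some $z\in Z$. Then there
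is a curve in $S$ through $s$, all of whose members contain $z$. They sweep
out a subvariety of dimension $d+1$ containing $Z$. By \eqref{Lambda} it lies
in $X\cap\Lambda$, which is impossible.

Thus $e^{-1}(Z)=\{s\}\times Z$. The members parametrized by a general
hyperplane section of $S$ now sweep out a closed set which is disjoint from
$Z$ and contains a prime divisor $D$. The same $D$ is disjoint from the
general member of the family.

{\it Step 3: the contradiction.} Let $\lambda>0$ be the largest number for
which $N=H-\lambda D$ is nef. By Proposition \ref{cover}, a general point of
$X$ lies on a curve $C$ of degree at most $T_0$ with $N\cdot C=0$. Then
$D\cdot C=H\cdot C/\lambda>0$. But by \eqref{inside}, $C$ lies in a general
member of the family, and so is disjoint from $D$.
\end{proof}

\begin{proposition}\label{autcy}
Let $(X,H)$ be a $K$-trivial $A$-hyperbolic $n$-fold with $H$ very ample.
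\begin{enumerate}
\item[(i)] The number of line bundles $L$ with $h^0(L)>0$ and
$L\cdot H^{n-1}\leq b$ is bounded in terms of $n$, $A$ and $b$.
\item[(ii)] The orders of $\pi_1(X)$ and $\Aut(X)$ are bounded in terms of
$n$ and $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{degree} and (V1), the embedded manifolds
$X\subset\PP H^0(H)^*$ lie in a family of finite type. So do the pairs
consisting of $X$ and an effective divisor of degree at most $b$. Such
divisors therefore fall into a bounded number of algebraic equivalence
classes. Since $\pi_1(X)$ is finite, $\Pic^0(X)=0$, and (i) follows.

The universal cover of $X$ is $A$-hyperbolic, so
$|\pi_1(X)|\,H^n\leq v(n,A)$. Let $C$ be a smooth curve section of $X$. Then
$2g(C)-2=(n-1)H^n$, and every $\gamma\in\Aut(X)$ satisfies
\begin{equation}\label{orbit}
\gamma^*H\cdot C=H\cdot\gamma(C)\leq A\,(g(C)-1).
\end{equation}
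By (i), the orbit of $H$ in $\Pic(X)$ has bounded size. The stabilizer of $H$
is the group of projective transformations preserving $X$, and is finite by
Theorem \ref{bkv}. These groups are fibers of a morphism of finite type, and
the finite fibers of such a morphism have bounded cardinality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}]
Part (i) is contained in Propositions \ref{degree} and \ref{autcy}.

(ii) Curves of degree at most $T_0$ have finitely many numerical classes
$C_1,\dots,C_l$. By Proposition \ref{cover}, each boundary point of the nef
cone is orthogonal to one of them. A class $\alpha$ with all
$\alpha\cdot C_i\geq0$ is therefore nef: otherwise the segment from $H$ to
$\alpha$ would cross the boundary at a class positive on every $C_i$. So the
nef cone and the cone of curves are rational polyhedral.

Let $N$ be a rational point of a facet of the nef cone. By Proposition
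\ref{cover}, the general fiber of its nef reduction has positive dimension.
This fiber is $K$-trivial and $A$-hyperbolic, so its dimension is at least
$3$. By Theorem \ref{nefred}, the numerical dimension of $N$ is at most
$n-3$. In other words, the polynomial $\alpha\mapsto\alpha^n$ vanishes at $N$
to order at least $3$. Rational points are dense in the facet, so this
polynomial is divisible by the cube of the linear form defining the facet.
It has degree $n$, and hence there are at most $n/3$ facets.

(iii) We use induction on $n$. Let $\widetilde X$ be the universal cover. If
it has Picard number one, there is nothing to prove. Otherwise, by (ii), it
carries a non-zero rational nef class which is not ample. The general fibers
of its nef reduction are $K$-trivial $A$-hyperbolic manifolds of dimension
less than $n$, and they cover $\widetilde X$. By induction, $\widetilde X$ is
covered by images of unramified maps from simply connected $K$-trivial
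manifolds of Picard number one. So is $X$.

It remains to see that the covering members can be taken to be \'etale
quotients; here and in Corollary \ref{cor}, a member is identified with its
normalization. Let $F$ be a general member of such a family of maps, and $F'$
the normalization of its image. The map $F\to X$ is unramified, so its image
is locally a union of smooth branches. Thus $F'$ is smooth and $F\to F'$ is
\'etale.
\end{proof}

Now let $(M,H)$ be any $A$-hyperbolic $n$-fold. It has no rational curves, so
$K_M$ is nef by the cone theorem. Theorem \ref{abund} gives a contraction
\[
\phi:M\to B,\qquad K_M\sim_\Q\phi^*D,
\]
with $D$ ample, $\dim B=\kappa$ and $D^\kappa=\Ivol(M)$. If $\kappa<n$, the
general fiber $F$ is $K$-trivial and $A$-hyperbolic.

\begin{proof}[Proof of Corollary \ref{cor}]
If $\kappa=n$, write $K_M\equiv L+E$ with $L$ an ample and $E$ an effective
$\Q$-divisor. For small $\delta>0$, the class $K_M+\delta E$ is nef by the
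cone theorem. Hence $(1+\delta)K_M$ is ample.

If $\kappa<n$, apply Theorem \ref{cy}(iii) to the fibers $F$. The simply
connected manifolds so obtained are $A$-hyperbolic by Remark \ref{finite}.
They lie in finitely many families by Proposition \ref{degree} and Lemma
\ref{basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G=\Aut(M)$ is finite by Theorem \ref{bkv}. For $\kappa=n$ we have
$|G|\leq c(n)\vol(K_M)$ by \cite[Theorem 1.1]{HMX}. For $\kappa=0$ we have
$\Ivol(M)=1$, and Theorem \ref{cy}(i) applies.

Assume $0<\kappa<n$, and put $d=n-\kappa$. Below, ``bounded'' means bounded
in terms of $n$ and $A$. By Lemma \ref{basic}(iii), we may assume that $H$ is
very ample on the general fiber $F$.

The group $G$ acts on the canonical model $B$. Let $G_0$ be the kernel of
this action, and $\overline G=G/G_0$. As $G_0$ acts faithfully on $F$, its
order is bounded by Proposition \ref{autcy}. To bound $|\overline G|$, we
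will apply Theorem \ref{birkar} to $M/G$. This requires a $G$-invariant
divisor of bounded degree on $F$.

{\it Step 1: an invariant line bundle on the generic fiber.} Let
$\kk=\C(B)$, and let $M_\kk$ be the generic fiber of $\phi$. Inequality
\eqref{orbit} holds for a smooth curve section $C$ of $F$ and all
$\gamma\in G$. So the very ample bundles $\gamma^*H|_F$ have bounded degree.
By Proposition \ref{autcy}(i), they take a bounded number of values. By
semicontinuity, the same is true of the bundles $\gamma^*H|_{M_\kk}$.

Let $L\in\Pic(M_\kk)$ be the tensor product of the distinct ones. It is very
ample, its class is $G$-invariant, and $L\cdot H^{d-1}$ is bounded. By (V3)
and (V1), both $L^d$ and $r=\dim_\kk H^0(M_\kk,L)$ are bounded.

{\it Step 2: an invariant divisor.} An isomorphism $\gamma^*L\cong L$ is
unique up to a scalar in $\kk^*$. The scalar cancels on
\[
L'=L^{\otimes r}\otimes_\kk\big(\det H^0(M_\kk,L)\big)^{-1},
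\]
so $L'$ is $G$-linearized. Put $q=|G_0|$. The $\kk$-vector space
$H^0(M_\kk,L'^{\otimes q})^{G_0}$ is non-zero, since it contains the product
of the $G_0$-translates of any section of $L'$. The group $\overline G$ acts
on this space semilinearly, and acts faithfully on $\kk$. By Galois descent,
the space contains a non-zero $G$-invariant section.

Let $S$ be $q$ times the closure in $M$ of the zero divisor of this section.
Then $S$ is $G$-invariant, all its components dominate $B$, and it is ample
on $M_\kk$. The integer $S^d\cdot F=(q^2r)^dL^d$ is bounded.

{\it Step 3: the quotient.} Let $\pi:M\to Y=M/G$ be the quotient map, and
write $K_M=\pi^*(K_Y+\Delta)$. The pair $(Y,\Delta)$ is $\Q$-factorial and
klt, with coefficients of the form $1-1/k$. The divisor $K_Y+\Delta$ is
semiample and defines the contraction $\psi:Y\to B/\overline G$, whose general
fiber is $F/G_0$. Write $K_Y+\Delta\sim_\Q\psi^*D'$. Then $D'$ is ample and
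pulls back to $D$, up to $\Q$-linear equivalence. Hence
\[
(D')^\kappa=\Ivol(M)/|\overline G| .
\]

An element of $G$ which fixes a component of $S$ pointwise acts trivially on
$B$. So the ramification index of $\pi$ along each component divides $q$.
It follows that $S=\pi^*S'$ for an effective integral divisor $S'$ on $Y$.
This divisor is ample over a dense open subset of $B/\overline G$. Its volume
on the general fiber is $(S^d\cdot F)/q$, which lies in a finite set depending
only on $n$ and $A$. Theorem \ref{birkar} gives
$(D')^\kappa\geq\delta(n,A)>0$. Therefore
\[
|G|=q\,|\overline G|\leq\frac{q}{\delta(n,A)}\,\Ivol(M).\qedhere
\]
\end{proof}

\begin{remark}\label{sharp}
Let $C$ be a curve of genus $g\geq2$ with $84(g-1)$ automorphisms. Such
curves exist for arbitrarily large $g$. Put $M=C^n$. The Riemann--Hurwitz
formula for the $n$ projections shows that $(M,K_M)$ is $2n$-hyperbolic, and
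\[
|\Aut(M)|=n!\,84^n(g-1)^n=42^n\,\Ivol(M).
\]
So, for fixed $n$ and $A\geq2n$, no bound sublinear in $\Ivol(M)$ can hold.
\end{remark}

\end{document}
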